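\documentclass[10pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tom}{\tilde\omega}
\DeclareMathOperator{\tr}{tr}

\title[Outliers down to the critical scale]{Outliers and eigenvectors of deformed sparse non-Hermitian random matrices down to the critical scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $n\times n$ sparse matrix with i.i.d.\ centered entries of variance $1/n$ and mean degree $K_n\to\infty$, and let $E$ be deterministic with bounded rank. Hachem, Louvaris and Najim described the outliers of $X+E$ at a fixed distance from the unit circle. We let this distance shrink, allow $\|E\|$ to grow, give the rate of convergence, and find the overlap of every outlier eigenvector with the range of $E$.

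For a bounded rank-one deformation, the results hold at all distances $\delta\gg n^{-1/3}$, however slowly $K_n$ grows, provided that the weights have a moment of order larger than $3$. Neither $1/3$ nor $3$ can be improved. More generally, we determine the sharp exponent relating the moments, the sparsity and the admissible distance. The proof follows the resolvent while the vertices are added one at a time.
\end{abstract}

\section{Introduction and main results}

A perturbation of finite rank expels eigenvalues from the bulk of a random matrix once it is strong enough. In Hermitian models this is the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP}, and the corresponding eigenvectors are described in \cite{BGN}.

For i.i.d.\ matrices with four moments, the outliers were located by Tao \cite{Tao}. Bordenave and Capitaine \cite{BC} studied their fluctuations, and the influence of Jordan blocks was found in \cite{BGR}. Using the characteristic polynomial method of \cite{BCG}, Han \cite{Han} treated heavy tails and some sparse models. Hachem, Louvaris and Najim \cite{HLN} then located the outliers for every $K_n\to\infty$ under a second moment. They also proved that the squared overlap of the outlier eigenvector is $1-|\xi|^{-2}+o(1)$, where $\xi$ is the spike, when the rank is one, the weights are sub-Gaussian and $K_n\gg\log^9n$. See \cite{BP,DFT} for eigenvectors in invariant ensembles. These outlier theorems all keep a fixed gap between the outliers and the unit circle.

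Results closer to the circle have required stronger hypotheses. The spectral radius is at most $1+n^{-1/2+\epsilon}$ for dense matrices with all moments \cite{AEK}, and the edge of Erd\H{o}s--R\'enyi digraphs is understood for polynomially large degree \cite{He}. For smaller degrees and bounded weights, \cite{BBK} gives $1+O(K_n^{-1/2})$. Critically deformed Ginibre matrices are studied in \cite{LZ,Wu}. The scale $n^{-1/3}$ is known to govern the birth of the outlier for anti-Hermitian deformations of Wigner matrices \cite{DE,FKP}.

Here we extend the eigenvalue and eigenvector theorems of \cite{HLN} to a shrinking gap and to unbounded deformations. The price is a moment of some order $p>2$, and we show that the price is necessary.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\nu$ for the $\ell^\nu$ norm of a vector, and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm. The spectrum is $\sigma(\cdot)$, the spectral radius is $\rho(\cdot)$, and $\langle x,y\rangle=x^*y$. The index $n$ is mostly omitted and $n$ is always large. The symbol $\lesssim$ hides constants independent of $n$, and ``whp'' means with probability tending to one.

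Given a filtration $(\cF_l)$, we put $\E_l=\E[\,\cdot\mid\cF_{l-1}]$. We use two classical inequalities in Hilbert spaces \cite{Bur,Pin}. For independent centered $d_l$ and $\nu\ge2$, Rosenthal's inequality reads
\[
\E\Big\|\sum d_l\Big\|^\nu\lesssim\Big(\sum\E\|d_l\|^2\Big)^{\nu/2}+\sum\E\|d_l\|^\nu .
\]
For martingale differences and $1\le\nu\le2$,
\begin{equation}\label{burk}
\E\max_k\Big\|\sum_{l\le k}d_l\Big\|^\nu\lesssim
\min\Big\{\sum\E\|d_l\|^\nu,\ \E\Big(\sum\E_l\|d_l\|^2\Big)^{\nu/2}\Big\}.
\end{equation}

\subsection{Main results}
\subsubsection{The model}
Let $\chi$ be a complex random variable with $\E\chi=0$ and $\E|\chi|^2=1$. As in \cite{HLN}, set
\[
X_{ij}=K_n^{-1/2}B_{ij}A_{ij},\qquad Y=X+E,
\]
where the $A_{ij}$ are copies of $\chi$, the $B_{ij}$ are Bernoulli with mean $K_n/n$, all these variables are independent, and $E=E^n$ is deterministic.

\begin{ass}\label{a1}
We have $K_n\to\infty$, $n^\kappa\le K_n\le n$ for some $\kappa\in[0,1]$, and $\E|\chi|^p<\infty$ for some $p>2$.
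\end{ass}

The choice $\kappa=0$ puts no condition on the growth of $K_n$. The relevant exponent is
\[
\beta_*=\min\Big\{\frac12,\ (1+\kappa)\Big(1-\frac2p\Big)\Big\}.
\]

\begin{ass}\label{a2}
The rank of $E$ is bounded. There are an integer $s\ge1$ and numbers $L_n\ge1$ with
\[
\|E(\lambda-E)^{-1}\|\le L_n\max\{1,\ d(\lambda,\sigma(E))^{-s}\}\qquad(|\lambda|\ge1,\ \lambda\notin\sigma(E)).
\]
\end{ass}

In rank one this holds with $s=1$ and $L_n=\max(1,\|E\|)$. If $\|E\|$ is bounded and the rank is at most $r$, as in \cite{HLN}, it holds with $s=r$ and $L_n$ bounded, by Cramer's rule. If moreover $E$ is normal, one can take $s=1$.

\begin{ass}\label{a3}
The gap $\delta=\delta_n$ satisfies $n^{-\beta}\le\delta\le1$ for some $0<\beta<\beta_*$, the matrix $E$ has no eigenvalue with $1+\delta<|\lambda|<1+3\delta$, and
\[
L_n^2=o(n\delta^{2s+1}).
\]
\end{ass}

\subsubsection{The resolvent and the eigenvalues of $Y$}
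Put
\[
G(z)=(I-zX)^{-1},\qquad\theta(z)=\frac1{1-|z|^2},\qquad
\D_n=\Big\{z:\ 1-|z|^2\ge\frac{n^{-\beta}}{\log n}\Big\}.
\]

\begin{thm}\label{thm:res}
Let Assumption \ref{a1} hold, let $0<\beta<\beta_*$, and let $u,v$ be deterministic unit vectors. There are $q\in(1,2)$ and events $\cG$, with $\PP(\cG)\to1$, on which $I-zX$ is invertible for all $z\in\D_n$. Uniformly in $z\in\D_n$,
\begin{equation}\label{iso}
\E\,1_\cG|v^*(G(z)-I)u|^q\lesssim(\theta(z)/n)^{q/2},\qquad
\E\,1_\cG\|G(z)u\|^2\lesssim\theta(z).
\end{equation}
Moreover, $\|G(z_n)u\|^2/\theta(z_n)\to1$ in probability for every deterministic sequence $z_n\in\D_n$.
\end{thm}

In particular, $\rho(X)\le1+n^{-\beta}$ whp. The proof is given in Section \ref{s:res}.

\begin{thm}\label{thm:out}
Let Assumptions \ref{a1}--\ref{a3} hold. Then whp $Y$ and $E$ have the same number of eigenvalues in $\{|\lambda|>1+2\delta\}$, counted with multiplicity. These eigenvalues, $\lambda_i$ for $Y$ and $\xi_i$ for $E$, can be labelled so that
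\[
\max_i|\lambda_i-\xi_i|=O_\PP\Big(\big(L_n^2/(n\delta)\big)^{1/(2s)}\Big)=o_\PP(\delta).
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:out} given Theorem \ref{thm:res}]
Let $E=UDV^*$ be a singular value decomposition, where $U$ and $V$ have $r$ orthonormal columns. Set $\Gamma(\lambda)=V^*(G(1/\lambda)-I)U$, and let $\cG$ be the intersection of the events given by Theorem \ref{thm:res} for all pairs of columns. On $\cG$, for $|\lambda|\ge1+\delta$,
\[
\det(\lambda-Y)=\lambda^{-r}\det(\lambda-X)\,\det\big(\lambda-DV^*U-D\Gamma(\lambda)\big),
\]
and $\det(\lambda-X)\ne0$. Also $\|(\lambda-DV^*U)^{-1}D\|=\|E(\lambda-E)^{-1}\|$. Hence $\det(\lambda-DV^*U-xD\Gamma(\lambda))$ is nonzero for all $x\in[0,1]$ wherever
\begin{equation}\label{rouche}
\|E(\lambda-E)^{-1}\|\,\|\Gamma(\lambda)\|<1 .
\end{equation}
By \eqref{iso} and the subharmonicity of $\|\Gamma\|^q$,
\begin{equation}\label{box}
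\E\,1_\cG\sup_{|\lambda-\lambda_0|\le\delta/2}\|\Gamma(\lambda)\|^q\lesssim(n\delta)^{-q/2}
\qquad(|\lambda_0|\ge1+2\delta).
\end{equation}

Cover the circle $|\lambda|=1+2\delta$ by $O(1/\delta)$ equally spaced discs of radius $\delta/2$. The circle is at distance at least $\delta$ from $\sigma(E)$, which has at most $r+1$ points. By \eqref{box} and Markov's inequality, the probability that $\cG$ holds and \eqref{rouche} fails somewhere on the circle is
\[
\lesssim\big(L_n\delta^{-s}(n\delta)^{-1/2}\big)^q\sum_{j\ge1}j^{-sq}\longrightarrow0 .
\]
Next fix $T>1$ and let $\varrho=(TL_n/\sqrt{n\delta})^{1/s}=o(\delta)$. On $\cG$, \eqref{rouche} holds on the boundary of the union of the discs of radius $\varrho$ around the $\xi_i$, except with probability $O(T^{-q})$.

By the argument principle, the numbers of zeros outside the large circle, and in each component of this union, do not depend on $x$. Each component has diameter at most $2r\varrho$. Comparing $x=0$ with $x=1$ proves the theorem.
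\end{proof}

\subsubsection{Eigenvectors}
Let $\Pi$ be the orthogonal projection onto the range of $E$.

\begin{thm}\label{thm:vec}
Let Assumptions \ref{a1}--\ref{a3} hold. Uniformly over the eigenvalues $\lambda$ of $Y$ with $|\lambda|>1+2\delta$ and their unit right eigenvectors $\tilde u$,
\[
\|\Pi\tilde u\|^2=(1+o_\PP(1))\big(1-|\lambda|^{-2}\big).
\]
\end{thm}

The proof is in Section \ref{s:vec}. At a fixed gap, this contains \cite[Theorem 1.6]{HLN}. The main point is that the error is multiplicative, so that the formula remains informative when the overlap tends to zero.

\begin{rem}\label{rem}
Let $E$ have rank one, bounded norm and trace $\xi$. Suppose that
\[
p>\frac{6(1+\kappa)}{2+3\kappa},
\]
which means $\beta_*>1/3$. This is $p>3$ for arbitrary $K_n\to\infty$, and $p>12/5$ for dense matrices. If $n^{1/3}(|\xi|-1)\to\infty$, the eigenvalue of $Y$ of largest modulus is $\xi+O_\PP\big((n(|\xi|-1))^{-1/2}\big)$, and its squared overlap is equivalent to $1-|\xi|^{-2}$. At a fixed gap, a rank-one deformation may instead have any norm $o(\sqrt n)$; compare \cite[Open Problem 3]{HLN}.
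\end{rem}

\subsubsection{Optimality}
Consider the two cases
\[
\text{(R)}\ \ \chi\text{ and the deformation are real},\qquad\qquad\text{(C)}\ \ \E\chi^2=0 .
\]
Let $\mathsf B$ be a standard Brownian motion, real in case (R) and complex in case (C), and put
\[
\mathsf g(a)=\int_0^\infty e^{-ax}\,d\mathsf B_x\qquad(\Re a>0).
\]

\begin{thm}\label{thm:opt}
\begin{enumerate}
\item[(a)] Let Assumption \ref{a1} and (R) or (C) hold, and let $\delta=n^{-\beta}$ with $0<\beta<\beta_*$. Let $E$ have rank one and trace $\xi$, with $(\xi-1)/\delta\to\alpha$ and $\|E\|^2/(n\delta^3)\to b^2$, $b>0$. Then the points $(\lambda-1)/\delta$, $\lambda\in\sigma(Y)$, converge in law, vaguely on $\{\Re a>0\}$, to the zeros of $a-\alpha-b\,\mathsf g(a)$. If $\alpha>3$, then with probability bounded away from zero $Y$ has no eigenvalue within distance $\delta$ of $\xi$.
\item[(b)] Let $K_n\to\infty$ with $K_n=n^{\kappa+o(1)}$, let $p>2$, and let $(1+\kappa)(1-2/p)<\beta<1/2$. There is a real symmetric $\chi$ with unit variance and $\E|\chi|^p<\infty$ such that
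\[
\limsup_n\PP\big(\rho(X)>1+n^{-\beta}\big)>0 .
\]
\end{enumerate}
\end{thm}

By (a), the condition $L_n^2=o(n\delta^3)$ is sharp in rank one; for bounded $E$ this is the scale $n^{-1/3}$. By (b), Theorem \ref{thm:out} fails already for $E=0$ when $\beta_*<\beta<1/3$. So the moment threshold of Remark \ref{rem} is sharp up to its endpoint, and finite variance alone allows no polynomially small gap. The proof is in Section \ref{s:opt}. Zeros of Gaussian analytic functions appear at a fixed distance from the circle in \cite{Tao,BC}.

\section{Proof of Theorem \ref{thm:res}}\label{s:res}

We add the vertices one at a time and show that each new Schur complement stays close to $1$. The squared Hilbert--Schmidt norm of the resolvent then follows a Riccati equation. The individual rows and columns are irregular because of sparsity and heavy tails. We dominate them by path weights that do not depend on $z$.

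\subsection{Truncation and parameters}
Choose $1<q<q_1<2$, with $q$ slightly larger than $1/(1-\beta)$, so that
\begin{equation}\label{q}
\frac{q-1}{q+1}<\beta<1-\frac1q<1-\frac1{q_1}<\beta_* .
\end{equation}
We claim that we may assume
\begin{equation}\label{lyap}
\mu:=n\,\E\big(|X_{11}|^{2q}+|X_{11}|^{2q_1}\big)\longrightarrow0 .
\end{equation}
Let $T=(nK_n)^{1/p}$. On an enlarged space, choose an event containing $\{|\chi|>T\}$ whose probability is
\[
\PP(|\chi|>T)+T^{-2}\,\E|\chi|^21_{|\chi|>T}=o(T^{-p}).
\]
Conditionally on this event, $\chi$ has second moment at most $2T^2$. There, replace $\chi$ by a variable bounded by $4T$ with the same conditional mean and covariance matrix in $\mathbb R^2$. Doing this for each entry leaves $X$ unchanged whp, and preserves the mean, the variance, and (R) or (C). The new entries satisfy
\[
n\E|X_{11}|^{2q_1}\lesssim K_n^{1-q_1}+\big(n^{1-1/q_1}(nK_n)^{2/p-1}\big)^{q_1}\to0,
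\]
and interpolation gives \eqref{lyap}. From now on we use only that the entries are i.i.d., centered, of variance $1/n$, and satisfy \eqref{lyap}.

Set
\[
q'=\frac q{q-1},\quad\vartheta=\frac{1-1/q}{1-1/q_1},\quad\Lambda=n^\eta,\quad N=\Lambda^{(1-\vartheta)/3},\quad
\phi=(2n)^{-1/(2q)},\quad\eps=\frac{\Lambda^3}{n\phi^2}.
\]
Note that $q'>2$ and $\vartheta<1$. By \eqref{q}, we can fix $\eta>0$ so small that
\begin{equation}\label{small}
\theta(z)/n\le\eps\,\theta(z)\le\Lambda^{-2q'}\qquad(z\in\D_n).
\end{equation}

\subsection{Large jumps and path weights}
The first lemma uses the blocking argument of Hoffmann-J{\o}rgensen \cite{HJ}. Its useful feature is that the largest jump is multiplied only by a constant.

\begin{lem}\label{jump}
There is an integer $m\ge1$, independent of $n$, with the following property. Let $(d_l)_{l\le n}$ be adapted with values in a Hilbert space, let $\nu\in[1,2]$, and put $\mathcal V_k=(\sum_{l\le k}\E_l\|d_l\|^\nu)^{1/\nu}$. With probability at least $1-n^{-100}$, for all $k$ such that $\mathcal V_k\le n^{10}$,
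\[
\Big\|\sum_{l\le k}d_l\Big\|\le m\max_{l\le k}\|d_l\|+CN(\mathcal V_k+n^{-10})+C\sum_{l\le k}\|\E_ld_l\| .
\]
\end{lem}

\begin{proof}
Centering produces the last term, so assume $\E_ld_l=0$. Fix $\sigma>0$ and replace $d_l$ by $d_l1_{\mathcal V_l\le\sigma}$. Cut time into blocks, ending a block as soon as its sum has norm larger than $N\sigma/m$. By \eqref{burk}, given the past, one more block is completed with probability at most $Cm/N$. So, except with probability $(Cm/N)^m$, fewer than $m$ blocks are completed. In that case the sum up to any time $k$ has norm at most $N\sigma+m\max_{l\le k}\|d_l\|$. Take $m$ large and a union bound over dyadic $\sigma\in[n^{-10},n^{11}]$.
\end{proof}

Put $M=100m^2$. The weight of a directed walk is the product of $M|X_{ij}|$ over its steps $i\to j$, and a walk of length zero has weight $1$. Let $P(i,j)$ be the supremum of the weights of walks from $i$ to $j$. For a unit vector $w$, define
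\begin{gather*}
P(i,w)=\max_jP(i,j)|w_j|,\qquad
\omega(w)^q=\max\Big\{1,\sum_iP(i,w)^{2q}\Big\},\qquad
\tom_i^q=\sum_jP(i,j)^{2q},\\
R(i,w)=\max\big\{P(i,w),\ \phi\sqrt{\tom_i\,\omega(w)}\big\}.
\end{gather*}
We abbreviate $\omega_j=\omega(e_j)$ and $R(i,j)=R(i,e_j)$.

\begin{lem}\label{paths}
The following event $\cP$ holds whp: no closed walk has weight larger than $1$, and
\[
\sum_j\omega_j^q=\sum_i\tom_i^q\le2n,\qquad\sum_j(\omega_j^{q_1}+\tom_j^{q_1})\le n\log n,\qquad\omega(u)^q\le2 .
\]
On $\cP$, for all $i,k$ and all unit vectors $w$,
\begin{gather}
R(k,k)=1,\qquad M|X_{ik}|\le R(i,k),\qquad R(i,k)R(k,w)\le R(i,w),\label{P1}\\
\omega_k\tom_k\le\phi^{-2},\qquad\omega_kR(k,w)^2\le\omega(w),\qquad\sum_iR(i,w)^{2q}\le2\omega(w)^q.\label{P2}
\end{gather}
For basis vectors $w$, the transposed inequalities also hold.
\end{lem}

\begin{proof}
The expected number of simple cycles of weight larger than $1$ is at most $\sum_{\ell\ge1}(M^4\mu)^\ell\to0$. If there is no such cycle, $P(i,j)$ is attained on a self-avoiding path. Then $\omega_j^q\le Z_j$, where $Z_j$ is the sum of the $2q$-th powers of the weights of all self-avoiding paths ending at $j$. We have $Z_j\ge1$ and $\E(Z_j-1)\to0$. Markov's inequality gives the first bound. It also gives the third, since $\omega(u)^q\le1+\sum_j|u_j|^{2q}(Z_j-1)$.

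Let $\nu=q_1/q\in(1,2)$. We have $Z_j=1+\sum_{i\ne j}Z_i^{(j)}(M|X_{ij}|)^{2q}$, where $Z_i^{(j)}$ is computed without the vertex $j$. Independent nonnegative variables satisfy $\E(\sum T_i)^\nu\le(\sum\E T_i)^\nu+\sum\E T_i^\nu$. Conditioning on the $Z_i^{(j)}$, we get
\[
\|Z_j\|_{L^\nu}\le1+(2M^4\mu)^{1/\nu}\max_i\|Z_i^{(j)}\|_{L^\nu}.
\]
Induction on the number of vertices gives $\|Z_j\|_{L^\nu}\le2$. The same holds for $\tom_j$, and the second bound follows.

Concatenating walks gives $P(i,k)P(k,w)\le P(i,w)$. Summing $2q$-th powers, we obtain
\[
\omega_kP(k,w)^2\le\omega(w),\qquad P(i,k)^2\tom_k\le\tom_i,\qquad(\omega_k\tom_k)^q\le\sum_{i,j}P(i,j)^{2q}\le\phi^{-2q}.
\]
Now \eqref{P1} and \eqref{P2} follow by treating separately the two terms in the definition of $R$.
\end{proof}

\subsection{Adding one vertex}
Fix $z\in\D_n$. Put $t=|z|^2$ and $\theta_k=(1-tk/n)^{-1}$, so that $\theta_n=\theta(z)$. Comparison with an integral gives
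\begin{equation}\label{sums}
\frac1n\sum_{l\le k}\theta_l^\nu\lesssim
\begin{cases}\theta_k^{\nu-1},&\nu>1,\\ \log n,&\nu=1,\\ 1,&\nu<1.\end{cases}
\end{equation}
Let $\cF_k$ be generated by the block $X_{[k]}=(X_{ij})_{i,j\le k}$. Put $\mathsf c_k=z\sum_{i<k}X_{ik}e_i$ and $\mathsf r_k=z\sum_{j<k}X_{kj}e_j$. Starting from $G_0=0$, define
\begin{gather*}
x_k=e_k+G_{k-1}\mathsf c_k,\qquad y_k=e_k+G_{k-1}^T\mathsf r_k,\qquad f_k=zX_{kk}+\mathsf r_k^TG_{k-1}\mathsf c_k,\\
G_k=G_{k-1}+\Delta_k,\qquad\Delta_k=\pi_k\,x_ky_k^T .
\end{gather*}
Step $k$ is called \emph{regular} if $|f_k|\le1/2$ and $\|x_k\|^2,\|y_k\|^2\le n\Lambda^{-2q'}$. We take $\pi_k=(1-f_k)^{-1}$ at a regular step and $\pi_k=1$ otherwise. Thus $|\pi_k|\le2$ and $|\pi_k-1|\le2|f_k|$ always. The matrix $G_k$ is supported on the first $k$ rows and columns. If the first $k$ steps are regular, the Schur complement formula gives $G_k=(I-zX_{[k]})^{-1}\oplus0$.

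Let $\Theta_k=1+\frac tn\|G_k\|_{\HS}^2$ and $S_k=\|G_k^*G_k\|_{\HS}^2$. Consider the $\cF_k$-measurable condition
\begin{equation}\tag{$\mathrm I_k$}
|\Theta_k-\theta_k|\le\eps\theta_k^2,\qquad S_k\le(n\eps)^2\theta_k^4,\qquad
\E_{k+1}\big(\|x_{k+1}\|^{2q}+\|y_{k+1}\|^{2q}\big)\le(\Lambda N^{-2}\theta_k)^q ,
\end{equation}
whose last part is void for $k=n$. It implies $\|G_k\|^2\le n\eps\theta_k^2$.

In the rest of this subsection we examine steps $l$ for which $(\mathrm I_{l-1})$ holds. We write $G=G_{l-1}$ and drop the index $l$ from $x,y,f,\pi,\Delta$. Given $\cF_{l-1}$, the vectors $x$ and $y$ are independent with mean $e_l$, and
\begin{equation}\label{second}
\E_l|y^Tw|^2=|w_l|^2+\tfrac tn\|Gw\|^2,\qquad\E_l\|y\|^2=\Theta_{l-1},\qquad\E_l\big[|f|^2\mid\mathsf r_l\big]=\tfrac tn\|y\|^2 .
\end{equation}
The transposed identities hold for $x$.

\smallskip\noindent\emph{Linear terms.}
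We give this name to variables $d_l=\pi_ld_l^0$ with $\E_ld_l^0=0$. Write $\sigma_l^2=\E_l|d_l^0|^2$, or an upper bound for it. By \eqref{second}, \eqref{sums} and Cauchy--Schwarz,
\begin{equation}\label{drift}
|\E_ld_l|\lesssim\sigma_l\sqrt{\theta_l/n},\qquad\sum|\E_ld_l|\lesssim\Big(\log n\sum\sigma_l^2\Big)^{1/2}.
\end{equation}
For linear terms, Lemma \ref{jump} therefore gives
\begin{equation}\label{lin}
\Big|\sum d_l\Big|\le m\max|d_l|+CN\Big(\big(\textstyle\sum\sigma_l^2\big)^{1/2}+n^{-10}\Big).
\end{equation}

\noindent\emph{Quadratic terms.}
We have $\big||\pi|^2-1\big|\lesssim\min(|f|,1)\,1_{\|y\|^2\le n\Lambda^{-2q'}}$. By \eqref{second}, this has $L^{q'}$ norm $O(\Lambda^{-2})$ given $\cF_{l-1}$ and $\mathsf r_l$. The $L^q$ norm of $\|x\|^2$ is at most $\Lambda\theta_l$. By H\"older's inequality, for every $\Phi\ge0$ determined by $\cF_{l-1}$ and $\mathsf r_l$,
\begin{equation}\label{tilt}
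\E_l\big[|\pi|^2\|x\|^2\Phi\big]=(1+O(\Lambda^{-1}))\,\theta_l\,\E_l\Phi .
\end{equation}
The transposed statement holds too. H\"older's inequality applied to $\|x\|^2\|y\|^2$ and $\min(|f|,1)$ also gives
\begin{equation}\label{tilt2}
\E_l\|\Delta\|^2=\Theta_{l-1}^2+O\big(\Lambda^2\theta_l^2(\theta_l/n)^{1/q'}\big).
\end{equation}

\noindent\emph{The norm of a column.}
For a unit vector $w$, put $W_k=W_k(w)=\|G_kw\|^2/\theta_k$ and $W_k^*=\max_{l\le k}W_l$. Since $\theta_l^{-1}-\theta_{l-1}^{-1}=-t/n$,
\[
W_l-W_{l-1}=2\Re h_l+\zeta_l-\tfrac tn\|Gw\|^2,\qquad
h_l=\frac{\pi\,(y^Tw)\langle Gw,x\rangle}{\theta_l},\qquad\zeta_l=\frac{|\pi|^2\|x\|^2|y^Tw|^2}{\theta_l}.
\]
If $(\mathrm I_0),\dots,(\mathrm I_{k-1})$ hold, then \eqref{second} and \eqref{tilt} give
\begin{equation}\label{W}
W_k-\sum_{l\le k}|w_l|^2=2\Re\sum_{l\le k}h_l+\sum_{l\le k}(\zeta_l-\E_l\zeta_l)+O\Big(\frac{\log n}\Lambda\Big)(1+W^*_{k-1}).
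\end{equation}
The $h_l$ are linear terms with $\sigma_l^2\le(|w_l|^2+W_{l-1}\theta_l/n)\,\eps\theta_lW_{l-1}$, so that
\begin{equation}\label{hvar}
\sum_{l\le k}\sigma_l^2\lesssim\eps\theta_k(1+W_{k-1}^*)^2 .
\end{equation}
Put $\Upsilon_l=\E_l\|x\|^{2q}/\theta_l^q\le(\Lambda/N^2)^q$. We apply Rosenthal's inequality and use $\sum_l(\theta_l/n)^q\lesssim\Lambda^{-2q}$, which follows from \eqref{small} and \eqref{sums}. This yields
\begin{gather}
\sum_{l\le k}\E_l\zeta_l^q\lesssim\Lambda^{-q}(W_{k-1}^*)^q+\sum_{l\le k}\Upsilon_l\Big(|w_l|^{2q}+\frac\mu n\|G_{l-1}w\|_{2q}^{2q}\Big),\label{zvar}\\
\Upsilon_l\lesssim1+\frac\mu n\sum_jW_{l-1}(e_j)^q .\label{Ups}
\end{gather}

\subsection{The induction}

\begin{prop}\label{ind}
Fix $z\in\D_n$. On $\cP$, outside an event of probability at most $n^{-90}$, the following holds for all $k\le n$. Step $k$ is regular, $(\mathrm I_k)$ holds, and for all $i$ and all $w\in\{e_1,\dots,e_n,u\}$,
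\begin{equation}\tag{$\mathrm{II}_k$}
|(G_kw)_i|\le9m\,R(i,w),\qquad\|G_kw\|^2\le\Lambda\theta_k\,\omega(w),\qquad\|G_k^Te_i\|^2\le\Lambda\theta_k\,\tom_i .
\end{equation}
\end{prop}

\begin{proof}
We apply Lemma \ref{jump} to $O(n^2)$ sums, all defined in advance by the recursion, and we discard the exceptional events. What remains is a deterministic induction on $k$. In particular, the path weights need not be adapted. All variations $\mathcal V$ below are smaller than $n^{10}$, and the terms $n^{-10}$ are negligible. The case $k=0$ is clear. Assume the claims before time $k$.

\smallskip\noindent\textbf{Step 1: the new vertex.}
Reveal the entries of $\mathsf r_k$ one at a time. By Lemma \ref{jump}, $(\mathrm{II}_{k-1})$ and \eqref{P1},
\[
|y_k^Tw-w_k|\le\frac{9m^2}MR(k,w)+CN\sqrt{\Lambda\theta_k\omega(w)/n}\le R(k,w),
\]
because $N^2\Lambda\theta_k/n=o(\phi^2)$. The same argument applies to $x_k$. Since $|w_k|\le R(k,w)$ and $R(k,k)=1$, we get
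\begin{equation}\label{xy}
|y_k^Tw|\le2R(k,w),\qquad|(x_k)_i|\le R(i,k).
\end{equation}
Apply the lemma to the vector $G_{k-1}\mathsf c_k$. By \eqref{P1} and \eqref{P2}, its jumps are at most $M^{-1}\sqrt{\Lambda\theta_k\omega_k}$, and $\mathcal V\lesssim\sqrt{\theta_k}$. As $N^2=o(\Lambda)$, this and its transpose give
\begin{equation}\label{norms}
\|x_k\|^2\le(2m/M)^2\Lambda\theta_k\omega_k,\qquad\|y_k\|^2\le(2m/M)^2\Lambda\theta_k\tom_k .
\end{equation}
Both bounds are at most $\Lambda\theta_k\phi^{-2}\le n\Lambda^{-2q'}$. Finally, write $f_k=zX_{kk}+\mathsf r_k^Tx_k$ and condition on $\mathsf c_k$. Since $M|X_{ki}|R(i,k)\le1$, the lemma gives
\[
|f_k|\le(1+m)/M+CN\Lambda^{-q'}\le1/2 .
\]
Thus step $k$ is regular.

\smallskip\noindent\textbf{Step 2: the entries.}
We have $(G_kw)_i=\sum_{l=i}^k\pi_l(x_l)_i\,y_l^Tw$. By \eqref{xy} and \eqref{P1}, each term is at most $4R(i,w)$ in modulus. The terms with $l>i$ are linear, with
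\[
\sum\sigma_l^2\le\sum_{l\le k}\frac{\Lambda\theta_l\tom_i}n\Big(|w_l|^2+\frac{\Lambda\theta_l\omega(w)}n\Big)
\lesssim\frac{\Lambda^2\theta_k}n\tom_i\omega(w)=o\big(N^{-2}R(i,w)^2\big).
\]
By \eqref{lin}, $|(G_kw)_i|\le(4m+5)R(i,w)\le9mR(i,w)$.

\smallskip\noindent\textbf{Step 3: the columns and rows.}
Let $\bar W=\Lambda\omega(w)$, so that $W_{k-1}^*\le\bar W$. By \eqref{xy}, \eqref{norms} and \eqref{P2},
\[
\zeta_l\le64(m/M)^2\bar W,\qquad|h_l|\le\sqrt{W_{l-1}\zeta_l}\le8(m/M)\bar W .
\]
Also $\E_l\zeta_l=o(\bar W)$ by \eqref{tilt}. By $(\mathrm{II}_{l-1})$ and \eqref{P2}, $\|G_{l-1}w\|_{2q}^{2q}\lesssim\omega(w)^q$. Hence \eqref{zvar} gives $\sum\E_l\zeta_l^q\lesssim(\bar W/N^2)^q$. In \eqref{W}, bound the first sum by \eqref{lin} and \eqref{hvar}, and the second by Lemma \ref{jump} with $\nu=q$. We obtain
\[
W_k\le\big(16m^2/M+64m^3/M^2+o(1)\big)\bar W\le\bar W .
\]
The rows are treated by transposition. This proves $(\mathrm{II}_k)$.

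\smallskip\noindent\textbf{Step 4: the bound on $S_k$.}
Put $\Sigma=n\eps$ and $J_l=\|\Delta_l\|^2/\theta_l^2$. By \eqref{norms}, \eqref{P2} and $(\mathrm I_{l-1})$,
\begin{equation}\label{J}
J_l\le\Sigma/\Lambda,\qquad\sum_{l\le k}\E_lJ_l^q\le(\Sigma/\Lambda)^q .
\end{equation}
Lemma \ref{jump} with $\nu=1$ gives $\sum J_l^q\lesssim N(\Sigma/\Lambda)^q$. Hence $\sum J_l^2\lesssim N\Sigma^2/\Lambda^2$.

With $G=G_{l-1}$ and $\Delta=\Delta_l$, set
\[
\gamma_l=\tr(G^*\Delta),\qquad\gamma_l'=\tr(G^*GG^*\Delta),\qquad\psi_l=2\|G^*\Delta\|^2+2\|\Delta G^*\|^2 .
\]
Since $\Delta$ has rank one, expansion of $S_l$ gives
\begin{align*}
S_l-S_{l-1}&=4\Re\gamma'_l+\psi_l+2\Re(\gamma_l^2)+4\|\Delta\|^2\Re\gamma_l+\|\Delta\|^4\\
&\le4\Re\gamma_l'+\psi_l+4|\gamma_l|^2+3\|\Delta\|^4 .
\end{align*}
We have $\E_l\|G^*x\|^2=\E_l\|y^TG^*\|^2=tS_{l-1}/n$. By \eqref{tilt},
\[
\E_l\psi_l=(1+O(\Lambda^{-1}))\,4t\theta_lS_{l-1}/n .
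\]
This main term is compensated by $\theta_l^{-4}-\theta_{l-1}^{-4}\le-4t/(n\theta_l^3)$. Therefore
\begin{equation}\label{S}
\frac{S_k}{\theta_k^4}\le\sum_{l\le k}\frac{4\Re\gamma'_l+(\psi_l-\E_l\psi_l)+4|\gamma_l|^2}{\theta_l^4}+3\sum_{l\le k}J_l^2+O\Big(\frac{\Sigma^2\log n}\Lambda\Big).
\end{equation}
The variables $\gamma_l$ and $\gamma_l'$ are linear terms, whose $\sigma_l$ are at most $\|GG^*G\|_{\HS}/n$ and $\|GG^*GG^*G\|_{\HS}/n$ respectively. Using $\|G\|^2\le S_{l-1}^{1/2}\le\Sigma\theta_l^2$, \eqref{J} and \eqref{sums}, we find
\begin{equation}\label{gam}
\begin{aligned}
&\text{for }\gamma_l/\theta_l^2:&&\text{jumps at most }\Sigma\Lambda^{-1/2},&&\textstyle\sum\sigma_l^2\lesssim\Sigma^2\eps\theta_k;\\
&\text{for }\gamma'_l/\theta_l^4:&&\text{jumps at most }\Sigma^2\Lambda^{-1/2},&&\textstyle\sum\sigma_l^2\lesssim\Sigma^4\eps\theta_k .
\end{aligned}
\end{equation}
Moreover, $\psi_l/\theta_l^4\le4\Sigma J_l$. In \eqref{S}, apply \eqref{lin} to the terms $\gamma'_l$. Apply Lemma \ref{jump} with $\nu=q$ to the terms $\psi_l-\E_l\psi_l$, and with $\nu=1$ to the terms $|\gamma_l|^2$. Each sum is $o(\Sigma^2)$, so $S_k\le\Sigma^2\theta_k^4$.

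\smallskip\noindent\textbf{Step 5: the Riccati equation.}
We have
\[
\Theta_l-\Theta_{l-1}=\tfrac tn\big(2\Re\gamma_l+\|\Delta_l\|^2\big),\qquad\theta_l-\theta_{l-1}=\tfrac tn\theta_l\theta_{l-1}.
\]
Let $\Xi_l=(\Theta_l-\theta_l)/\theta_l^2$, so that $\Xi_0=0$ and $|\Xi_{l-1}|\le\eps$. In \eqref{tilt2}, substitute
\[
\Theta_{l-1}^2=\theta_{l-1}^2+2\theta_{l-1}^3\Xi_{l-1}+\theta_{l-1}^4\Xi_{l-1}^2 .
\]
The term linear in $\Xi_{l-1}$ cancels against $\theta_l^2/\theta_{l-1}^2=1+2t\theta_{l-1}/n+O(\theta_l^2/n^2)$. What is left is
\[
\Xi_l-\Xi_{l-1}=\frac tn\Big(\frac{2\Re\gamma_l}{\theta_l^2}+J_l-\E_lJ_l\Big)
+O\Big(\frac{\eps^2\theta_l^2}n+\frac{\theta_l}{n^2}+\frac{\Lambda^2}n\Big(\frac{\theta_l}n\Big)^{1/q'}\Big).
\]
By \eqref{sums}, the errors add up to $O(\eps^2\theta_k+n^{-1}\log n+\Lambda^2n^{-1/q'})=o(\eps)$. By \eqref{gam}, \eqref{J} and Lemma \ref{jump}, the other terms add up to $o(\Sigma/n)=o(\eps)$. Hence $|\Xi_k|\le\eps$.

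\smallskip\noindent\textbf{Step 6: the last part of $(\mathrm I_k)$.}
Rosenthal's inequality, $(\mathrm{II}_k)$ and Lemma \ref{paths} give
\[
\E_{k+1}\|x_{k+1}\|^{2q_1}\lesssim(\Lambda\theta_k)^{q_1}\log n ,
\]
while $\E_{k+1}\|x_{k+1}\|^2\le2\theta_k$. By interpolation, the conditional $L^q$ norm of $\|x_{k+1}\|^2$ is
\[
O\big((\Lambda\log n)^\vartheta\theta_k\big)=o(\Lambda N^{-2}\theta_k).
\]
The same holds for $y_{k+1}$, and the induction is complete.
\end{proof}

\subsection{End of the proof}\label{s:end}
Relabel the vertices so that $|u_l|^2+|v_l|^2$ is nonincreasing. It is then at most $2/l$.

Let $\cG$ be the event that $\cP$ holds for both $(X,u)$ and $(X^T,\bar v)$, and that Proposition \ref{ind} holds at all points of an $n^{-4}$-net of $\D_n$ of size $O(n^8)$. It has probability tending to one. On $\cG$ we have $\|X\|\le n^2$, and $\|G_k\|\le n$ at the points of the net. A Neumann series gives
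\begin{equation}\label{crude}
\|(I-zX_{[k]})^{-1}\|\le2n\qquad(z\in\D_n,\ k\le n).
\end{equation}

It remains to remove the losses $\Lambda$ and $N$. Fix $z\in\D_n$. Let $\tau$ be the first $k\le n$ at which the step is irregular, or $(\mathrm I_k)$ fails, or one of
\[
\frac1n\sum_j\|G_ke_j\|_{2q}^{2q},\qquad\|G_ku\|_{2q}^{2q},\qquad\|G_k^T\bar v\|_{2q}^{2q}
\]
exceeds $4(9m)^{2q}$. Set $\tau=\infty$ if there is no such $k$. Proposition \ref{ind} and \eqref{P2} give $\PP(\cG,\tau\le n)\le2n^{-90}$. By \eqref{crude}, it suffices to prove the estimates for the processes stopped at $\tau$. All sums below are restricted to $l\le\tau\wedge n$.

Write $W^*(w)=W^*_{\tau\wedge n}(w)$. It lies in $L^q$, since $W_l\le2W_{l-1}+2\zeta_l$ and $W_{l-1}$ is bounded for $l\le\tau$. Apply \eqref{burk} to \eqref{W}, using \eqref{drift}, \eqref{hvar} and \eqref{zvar}. Uniformly in $w$ and $z$,
\begin{equation}\label{close}
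\E\max_{k\le\tau\wedge n}\Big|W_k-\sum_{l\le k}|w_l|^2\Big|^q
\le o(1)\,\E(1+W^*)^q+C\,\E\sum_l\Upsilon_l\Big(|w_l|^{2q}+\frac\mu n\|G_{l-1}w\|_{2q}^{2q}\Big).
\end{equation}
Let $\mathcal W=\frac1n\sum_j\E W^*(e_j)^q$ and $\bar\Upsilon=\max_l\E1_{l\le\tau}\Upsilon_l$. Averaging \eqref{close} over $w=e_j$ gives $\mathcal W\lesssim1+\bar\Upsilon$. On the other hand, \eqref{Ups} gives $\bar\Upsilon\lesssim1+\mu\mathcal W$. Since $\mu\to0$, both quantities are bounded. Taking $w=u$ in \eqref{close}, we obtain $\E W^*(u)^q\lesssim1$. This proves the second bound in \eqref{iso}.

For each fixed $l$ we have $X_{[l]}\to0$ in probability, and so $\zeta_l-\E_l\zeta_l\to0$ in probability. Remove the first $l_0$ of these terms from \eqref{W}. For $w=u$, the right side of \eqref{close} then becomes $o(1)+O(\sum_{l>l_0}l^{-q})$. Letting $l_0\to\infty$, we conclude that
\begin{equation}\label{Wconv}
\max_{k\le\tau\wedge n}\Big|\frac{\|G_ku\|^2}{\theta_k}-\sum_{l\le k}|u_l|^2\Big|\xrightarrow{\ \PP\ }0 .
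\end{equation}
This proves the last assertion of the theorem. The same results hold for $G_k^T\bar v$.

Finally, let $H=1+W^*(u)+\max_{k\le\tau\wedge n}\|G_k^T\bar v\|^2/\theta_k$, so that $\E H^q\lesssim1$. When $\tau=\infty$,
\begin{equation}\label{g}
v^*(G(z)-I)u=\sum_l\big(\pi_ld_l^0+(\pi_l-1)\bar v_lu_l\big),\qquad d_l^0=(v^*x_l)(y_l^Tu)-\bar v_lu_l .
\end{equation}
The $\pi_ld_l^0$ are linear terms. By \eqref{second},
\[
\sigma_l^2\le H^2\big((|u_l|^2+|v_l|^2)\theta_l/n+\theta_l^2/n^2\big).
\]
By \eqref{sums} and Cauchy--Schwarz,
\[
\sum_{l\le k}\sigma_l^2\lesssim H^2\theta_k/n,\qquad\sum_{l\le k}\sigma_l\sqrt{\theta_l/n}\lesssim H\sqrt{\theta_k/n}.
\]
Also $\E_l|\pi_l-1|^2\lesssim\theta_l/n$ and $\sum|u_lv_l|\le1$. By \eqref{burk} and the first bound in \eqref{drift},
\begin{equation}\label{partial}
\Big\|\sum_{l\le k}\big(\pi_ld_l^0+(\pi_l-1)\bar v_lu_l\big)\Big\|_{L^q}\lesssim\sqrt{\theta_k/n}.
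\end{equation}
The case $k=n$ is the first bound in \eqref{iso}. Theorem \ref{thm:res} is proved.\qed

\section{Proof of Theorem \ref{thm:vec}}\label{s:vec}

Keep the decomposition $E=UDV^*$ and put $F(\lambda)=G(1/\lambda)U$. There are boundedly many outliers $\xi$ of $E$, so we may treat them one at a time. Write $\theta=\theta(1/\xi)$.

Apply Theorem \ref{thm:res} to the columns $u_a$ of $U$ and to the unit vectors $(u_a+i^ku_b)/\sqrt2$ for $a\ne b$. By polarization,
\[
F(\xi)^*F(\xi)=\theta\,(I+o_\PP(1)).
\]
The function $\theta(1/\lambda)$ is comparable to $\theta$ on the disc $|\lambda-\xi|\le\delta$. By \eqref{iso} and subharmonicity, uniformly on $|\lambda-\xi|\le\delta/2$,
\[
\|F(\lambda)\|=O_\PP(\sqrt\theta),\qquad U^*F(\lambda)=I+o_\PP(1).
\]
Let $\lambda$ be an eigenvalue of $Y$ matched with $\xi$. Theorem \ref{thm:out} gives $|\lambda-\xi|=o_\PP(\delta)$. Hence $\theta(1/\lambda)/\theta\to1$ in probability, and Cauchy's estimate gives $\|F(\lambda)-F(\xi)\|=o_\PP(\sqrt\theta)$.

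If $Y\tilde u=\lambda\tilde u$, then $\tilde u=(\lambda-X)^{-1}E\tilde u=F(\lambda)c$ for some vector $c\ne0$. Uniformly in $c$,
\[
\frac{\|\Pi\tilde u\|^2}{\|\tilde u\|^2}=\frac{\|U^*F(\lambda)c\|^2}{\|F(\lambda)c\|^2}=\frac{1+o_\PP(1)}{\theta(1/\lambda)}=(1+o_\PP(1))(1-|\lambda|^{-2}).
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{thm:opt}}\label{s:opt}

Let $\delta=n^{-\beta}$. The next proposition uses only the hypotheses stated after \eqref{lyap}, with $q,q_1$ as in \eqref{q}.

\begin{prop}\label{clt}
Let $u,v$ be deterministic unit vectors. Suppose that $X,u,v$ are real, or that $\E X_{11}^2=0$. Then
\[
\sqrt{n\delta}\;v^*\Big(G\Big(\frac1{1+\delta a}\Big)-I\Big)u\ \longrightarrow\ \mathsf g(a)
\]
in law, locally uniformly on $\{\Re a>0\}$.
\end{prop}

\begin{proof}
Tightness follows from \eqref{iso} and subharmonicity. For the finite-dimensional laws we use the stopped processes of Section \ref{s:end}, at points $z=(1+\delta a)^{-1}$.

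Fix $T$ large and let $\mathcal I=\{l:\ n-Tn\delta<l\le n\}$. By \eqref{partial}, the indices outside $\mathcal I$ contribute $O_\PP((Tn\delta)^{-1/2})$ to \eqref{g}. On $\mathcal I$ we have $\theta_l\asymp1/\delta$ and $|u_l|^2+|v_l|^2\le4/n$. Rosenthal's inequality and the definition of $\tau$ give
\begin{equation}\label{lya}
\sum_{l\in\mathcal I}\E_l\big|\sqrt{n\delta}\,d_l^0\big|^{2q}\lesssim(n\delta)^{q+1}\Big(\frac{H^q}{(n\delta)^q}+\frac1n\Big)^2\xrightarrow{\ \PP\ }0,
\end{equation}
because $\beta>(q-1)/(q+1)$.

\smallskip\noindent\emph{Removal of $\pi_l$.}
When $\tau=\infty$, we have $\pi_l=1+f_l+O(|f_l|^2)$. Also $\sum_{\mathcal I}\E_l|f_l|^2=O(1)$. Therefore
\[
\sum_{\mathcal I}|\pi_l-1||u_lv_l|=O_\PP\big(\sqrt{n\delta}/n\big),\qquad\sum_{\mathcal I}|f_l|^2|d_l^0|=O_\PP(1)\max_{\mathcal I}|d_l^0| .
\]
Both are $o_\PP((n\delta)^{-1/2})$, the second by \eqref{lya}. For the remaining sum $\sum_{\mathcal I}f_ld_l^0$, direct expansion gives
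\[
\E_l[f_ld_l^0]=(z^2\E X_{11}^2)^2\,(G_{l-1}u)^TG_{l-1}(G_{l-1}^T\bar v).
\]
By $(\mathrm I_{l-1})$, these means add up to $O\big(H\sqrt{\eps/\delta}\,(n\delta)^{-1/2}\big)$, and $\eps/\delta\to0$. With $\nu=2q/(q+1)\in(1,2)$, H\"older's inequality and \eqref{lya} give
\[
\sum_{\mathcal I}\E_l\big|\sqrt{n\delta}\,f_ld_l^0\big|^\nu\xrightarrow{\ \PP\ }0 .
\]
After a predictable truncation, \eqref{burk} shows that the centered part is $o_\PP((n\delta)^{-1/2})$ as well. We are left with the martingale $\sqrt{n\delta}\sum_{\mathcal I}d_l^0$.

\smallskip\noindent\emph{Covariances.}
Let $z,z'$ correspond to $a,a'$. By independence of $x_l$ and $y_l$, the sum $n\delta\sum_{\mathcal I}\E_l\big[d_l^0(z)\overline{d_l^0(z')}\big]$ differs by $o_\PP(1)$ from
\[
\mathcal K_n(a,a')=\frac\delta n\sum_{l\in\mathcal I}\big\langle G_{l-1}(z')u,G_{l-1}(z)u\big\rangle\big\langle G_{l-1}(z')^T\bar v,G_{l-1}(z)^T\bar v\big\rangle .
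\]
Here we take $G_{l-1}$ to be the true resolvents, which changes nothing whp. By \eqref{Wconv},
\[
\mathcal K_n(a,a)\xrightarrow{\ \PP\ }\int_0^T(x+a+\bar a)^{-2}dx .
\]
On $\cG$, the kernel $\mathcal K_n$ is the inner product of the values at $a'$ and $a$ of a vector-valued holomorphic function. Moreover $\E1_\cG\mathcal K_n(a,a)^{q/2}\lesssim1$ locally uniformly, since $\E H^q\lesssim1$. Thus $\mathcal K_n$ is tight as a holomorphic function of $(a,\bar a')$. Such a function is determined by its values at $a'=a$, and so
\[
\mathcal K_n(a,a')\xrightarrow{\ \PP\ }\int_0^T(x+a+\bar a')^{-2}dx .
\]
In the real case, $\overline{d_l^0(z)}=d_l^0(\bar z)$. If $\E X_{11}^2=0$, then $\E_l[d_l^0(z)d_l^0(z')]=0$. In both cases all conditional covariances converge to constants. Together with the conditional Lyapunov condition \eqref{lya}, this gives a Gaussian limit by the martingale central limit theorem \cite[Corollary 3.1]{HH}. As $T\to\infty$, the covariance tends to $1/(a+\bar a')$, which is that of $\mathsf g$.
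\end{proof}

The functions $c/(a+1)$, $c\in\mathbb R$, are the Laplace transforms of $ce^{-x}\in L^2(0,\infty)$. By the Cameron--Martin theorem, they belong to the support of the law of $\mathsf g$.

\begin{proof}[Proof of Theorem \ref{thm:opt}(a)]
Write $E=\|E\|uv^*$ with unit vectors $u,v$. On $\cG$, the eigenvalues of $Y$ with $1/\lambda\in\D_n$ are the zeros of
\[
\lambda-\xi-\|E\|\,v^*(G(1/\lambda)-I)u .
\]
Put $\lambda=1+\delta a$ and divide by $\delta$. The convergence follows from Proposition \ref{clt} and Hurwitz's theorem. If $\mathsf g$ is close to $c/(a+1)$ with $c$ large, the limit has no zero in $|a-\alpha|\le2$. This event has positive probability, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(b)]
Take a rapidly increasing sequence $(n_j)$ and put $\delta_j=n_j^{-\beta}$. Let $\chi$ be symmetric with
\[
\PP(|\chi|=a_j)=\frac1{n_jK_{n_j}},\qquad a_j^2=n_jK_{n_j}\delta_j\qquad(j\ge1).
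\]
Place the remaining mass at $\pm a_0$, with $a_0$ chosen so that the variance is one. The $j$-th pair of atoms contributes $\delta_j$ to the variance. Its contribution to the $p$-th moment is
\[
\big((n_jK_{n_j})^{1-2/p}n_j^{-\beta}\big)^{p/2},
\]
which is summable by the assumption on $\beta$. We also arrange that $a_{j-1}^2=o(K_{n_j})$ and $\sum_{i>j}\delta_i=o(\delta_j)$, and that atoms of index larger than $j$ are absent whp in dimension $n_j$.

Let $n=n_j$ and $\delta=\delta_j$. With probability tending to $e^{-1}$, exactly one entry of $X$ has modulus $\sqrt{n\delta}$, it lies off the diagonal, and all other entries are smaller. Condition on this event and on the position $(i,i')$ and the sign of that entry. The other entries are i.i.d.\ and symmetric, with variance $\varsigma^2/n$, where $\varsigma^2=1-(1+o(1))\delta$. Fill the position $(i,i')$ with an independent copy of them. Then
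\[
X/\varsigma=X'\pm(1+o_\PP(1))\sqrt{n\delta}\;e_ie_{i'}^T ,
\]
where $X'$ has real i.i.d.\ centered entries of variance $1/n$, and $n\E|X'_{11}|^4\lesssim a_{j-1}^2/K_n\to0$.

Proposition \ref{clt} applies to $X'$, with $1/2$ in place of $\beta_*$ in \eqref{q}. As in (a), the eigenvalues $1+\delta a$ of $X/\varsigma$ converge to the solutions of $\pm\mathsf g(a)=1$. With positive probability $\pm\mathsf g$ is close to $4/(a+1)$, and then there is a solution near $a=3$. Hence
\[
\rho(X)\ge\varsigma(1+2\delta)>1+\delta
\]
with probability bounded away from zero along $(n_j)$.
\end{proof}

\section{Open problems}

\begin{problem}[the endpoint]
Theorems \ref{thm:out} and \ref{thm:opt} identify the moment threshold but leave out its endpoint. For slowly growing $K_n$, find the exact tail condition, near a third moment, under which all gaps $\delta\gg n^{-1/3}$ are admissible.
\end{problem}

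\begin{problem}[finite variance]
Our results require $p>2$, so they do not cover the case $p=2$ of \cite[Theorem 1.2]{HLN}. In that case $X$ can have its own eigenvalues beyond $1+n^{-\beta}$ for any $\beta>0$. Does a bounded rank-one spike $\xi$ with $|\xi|-1\gg n^{-1/3}$ still have an eigenvalue of $Y$ within distance $o(|\xi|-1)$?
\end{problem}

\begin{problem}[bounded degree]
For bounded $K_n$, short cycles of large weight may occur, and \eqref{lyap} fails. Describe the outliers and their eigenvectors near the critical scale in this regime.
\end{problem}

\end{document}
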